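\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}

\title{Optimal Procurement Design with Correlated Costs:\\ A Foundation for Average-Bid Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When quality is unverifiable and costs are independent, the best a buyer can do about suspiciously low bids is to pool them. We study a buyer who also faces a diffuse common cost shock, and we optimize over all Bayesian mechanisms in which sellers make no losses in equilibrium. With three or more sellers, and with no shape restriction on the value of quality, the optimal award rule is unique and never pools. It scores each bid against the others, and only finitely many incentive constraints bind. Dominant-strategy mechanisms are always strictly worse. With normal qualities, the optimal mechanism is an average-bid auction. For large tenders we also derive the optimal pay-as-bid auction in closed form. With quadratic surplus, it selects the bid closest to a fixed discount below the average.
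\end{abstract}

\section{Introduction}

A low bid for a public contract can mean two things. The bidder may be offering poor quality, or the job may simply be cheaper than the buyer thought. Procurement theory has concentrated on the first possibility. With independent costs, \citet{zhang} shows that the optimal response is a \emph{bid-restricted auction}, which forbids certain ranges of prices and draws lots among the sellers who are pooled as a result. To locate these ranges, the buyer must know the general level of costs.

Many public buyers instead judge each bid against the other bids. They discard offers that fall too far below the average, or award the contract to the offer nearest to it. Existing theory gives little support to these \emph{average-bid auctions}. In the standard analysis sellers submit identical bids, and the auction becomes an expensive lottery \citep{abs,dec18}.

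What should a buyer do when she knows neither the sellers' qualities nor the level of costs? To answer this question, we add a common shock to the sellers' costs and study the limit in which the shock is diffuse. The buyer may use any Bayesian mechanism that covers the sellers' costs ex post. We show that the optimal mechanism is a \emph{relative-bid auction}. Each bid receives a score computed from the differences between bids, and the highest positive score wins. The score is the expected surplus from hiring the seller minus a virtual cost that has finitely many parameters. The optimal award rule is unique, and ties have probability zero. Every dominant-strategy mechanism, including every bid-restricted auction, is strictly worse. When qualities are normal, the score depends only on the difference between a bid and the average bid.

The optimal mechanism uses bonuses, which procurement law may not permit. We therefore also solve the problem in which the winner is paid her bid and nobody else is paid. With normal qualities, concave surplus and enough sellers, the optimal rule is again an average-bid auction, now determined by a single number, the equilibrium markup. With quadratic surplus, the winner is the seller whose bid is closest to the average minus a constant. Such auctions can give the buyer almost the whole first-best surplus in markets where no dominant-strategy mechanism creates any surplus.

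The reason is that a seller who does not know the level of costs does not know how her cost compares with those of her rivals. She therefore cannot aim precisely at a favored position in the distribution of bids. The buyer can then reject abnormally low bids outright, which is impossible under independence. She only needs to favor positions below the average enough to deter padding.

Our argument works with a reduced form. As the shock becomes diffuse, all incentive constraints collapse into the requirement that one function, the payoff from overstating cost by \(d\), is maximized at \(d=0\). Local conditions do not suffice for this. We attach a multiplier to every \(d\) and use analyticity to show that only finitely many multipliers are nonzero. The characterization is exact in the diffuse limit. Under a proper but sufficiently flat prior, the same award rule is exactly implementable and approximately optimal, and every approximately optimal mechanism nearly coincides with it. We do not solve the problem for an arbitrary fixed prior.

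The model of unverifiable quality is due to \citet{mv}. \citet{lpv} solve it for single-peaked virtual surplus, and \citet{zhang} removes that restriction using \citet{border} and \citet{kms}. These papers assume independent costs, so the interim allocation must be monotone as in \citet{myerson}. \citet{dec10,dec18} shows that an average-bid auction can outperform a first-price auction under default risk. We know of no earlier result in which dependence on the average bid emerges from an optimization over mechanisms.

With correlated types and unlimited liability, rents can be eliminated \citep{cm}. With ex post participation constraints, the optimal dominant-strategy auction is known under regularity conditions \citep{rtc}. \citet{fllt} show that Bayesian auctions can do arbitrarily better, and they give approximation bounds. We characterize the Bayesian optimum itself, for a class of environments in which it is never a dominant-strategy mechanism. Limited liability with a single agent and an ex post signal is studied by \citet{dg}, \citet{gbs} and \citet{dv}. The idea of concentrating rewards on one signal realization comes from that literature.

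We borrow several other tools. Diffuse priors and constant markups appear in \citet{wilson} and \citet{cp}, and our limit is the one used in global games \citep{cvd}. Averaging over the shock follows the Hunt--Stein argument in statistics. Reading virtual values off the multipliers on incentive constraints is standard \citep{cdw}, and \citet{bbm} solve a different auction problem in which nonlocal constraints bind.

Section~\ref{s:model} presents the model and its reduced form. Section~\ref{s:buyer} maximizes the buyer's payoff. Section~\ref{s:general} gives weight to social surplus, and Section~\ref{s:conc} concludes. Proofs are in the appendices.

\section{The procurement problem}\label{s:model}

A buyer wants one unit from one of \(n\ge3\) sellers. All parties are risk neutral. Seller \(i\) privately observes her cost
\[
c_i=\theta+q_i,
\]
but not its components. The shock \(\theta\) is common to all sellers. The qualities \(q_i\) are i.i.d.\ and independent of \(\theta\). We assume that \(q_i=a_i+\eta_i\), where \(a_i\) has an arbitrary distribution \(G\) on \([-L/2,L/2]\) and \(\eta_i\) is an independent standard normal variable. The unit variance is a choice of units, so the model covers any bounded quality distribution perturbed by arbitrarily small normal noise. Let \(f\) be the density of \(q_i\). We say that \emph{qualities are normal} if \(L=0\).

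The buyer values seller \(i\)'s good at \(\theta+v(q_i)\). The shock enters her value because it also affects the cost of her fallback option. The function \(v\) is measurable and bounded above, and \(|v(q)|\le Ce^{C|q|}\) for some \(C\). The surplus from trade is \(h(q)\coloneqq v(q)-q\). Neither \(\theta\) nor \(q_i\) is contractible.

The shock has a positive density \(\pi\). We call \(\pi\) \textbf{\(\delta\)-flat} if \(\log\pi\) is \(\delta\)-Lipschitz. Logistic and Student densities with a large scale are examples. Small \(\delta\) means that uncertainty about the level of costs is large relative to the differences among sellers.

A direct mechanism specifies award probabilities \(x_i(c)\ge0\), with \(\sum_ix_i(c)\le1\), and transfers \(t_i(c)\). Seller \(i\)'s rent is \(r_i(c)\coloneqq t_i(c)-c_ix_i(c)\). \textbf{Limited liability} requires \(r_i\ge0\). Reports are binding, so the mechanism is \textbf{incentive compatible} if, for all \(i\), \(c_i\) and \(d\in\R\),
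\begin{equation}\label{e:bic}
\E\big[r_i(c_i+d,c_{-i})+d\,x_i(c_i+d,c_{-i})\mid c_i\big]\le\E[r_i(c)\mid c_i].
\end{equation}
Social surplus and total rent are
\[
S\coloneqq\E\sum_ix_i(c)h(q_i),\qquad R\coloneqq\E\sum_ir_i(c),
\]
and the buyer's payoff is \(S-R\). A mechanism is \textbf{admissible} if it is incentive compatible, satisfies limited liability, and has \(S\ge R\). As in \citet{zhang}, the designer puts weight \(\gamma\in[0,1]\) on the buyer's payoff and \(1-\gamma\) on surplus. She therefore maximizes \(S-\gamma R\) over admissible mechanisms.

\subsection{Transforming the problem: Relative costs}

A bar over a vector denotes its average. The vector of \textbf{relative costs}, \(y_i\coloneqq c_i-\bar c=q_i-\bar q\), lies in \(\Y\coloneqq\{y\in\R^n:\sum_iy_i=0\}\). Its density \(p\) does not depend on \(\pi\). If seller 1 overstates her cost by \(d\), then \(y\) moves to \(y+de\), where \(e\coloneqq(1-\frac1n,-\frac1n,\dots,-\frac1n)\). Define
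\[
s^2\coloneqq|e|^2=1-\tfrac1n,\qquad \xi_i\coloneqq\eta_i-\bar\eta,\qquad \ell_d(z)\coloneqq\exp\big(dz-s^2d^2/2\big).
\]
Then \(|\xi_i-y_i|\le L\). The vector \(\xi\) is standard normal on \(\Y\) and independent of \(a\). Hence, for every measurable \(g\ge0\),
\begin{equation}\label{e:shift}
\E\,g(y+de)=\E\big[g(y)\,\ell_d(\xi_1)\big].
\end{equation}

By \eqref{e:shift}, a rent paid at \(y\) affects incentives only through the law \(\mu_y\) of \(\xi_1\) given \(y\). Let \(\PP\) be the weak closure of \(\{\mu_y:y\in\Y\}\) among probability measures on \(\R\). A \textbf{rent schedule} is a finite nonnegative measure \(\rho\) on \(\PP\), and we write \(\langle g,\rho\rangle\coloneqq\int(\int g\,\dd\mu)\,\rho(\dd\mu)\). A \textbf{bonus} \(r:\Y\to\R_+\) induces a rent schedule, namely the image of \(r(y)p(y)\,\dd y\) under \(y\mapsto\mu_y\). General schedules are limits of bonuses. With normal qualities, \(\mu_y\) is the point mass at \(y_1\), and \(\rho\) just records the relative costs at which rent is paid.

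A \textbf{pair} \((x,\rho)\) consists of a symmetric award rule \(x\) on \(\Y\) and a rent schedule. For a pair, let
\[
P(d)\coloneqq\E\,x_1(y+de),\qquad M(d)\coloneqq\langle\ell_d,\rho\rangle,\qquad u(d)\coloneqq M(d)+dP(d).
\]
Thus \(u(d)\) is the payoff from overstating cost by \(d\) when the shock is diffuse. Let \(H_i(y)\coloneqq\E[h(q_i)\mid y]\), and put \(S\coloneqq n\E[x_1H_1]\) and \(R\coloneqq nM(0)\). The pair is \emph{incentive compatible} if \(u(d)\le u(0)\) for all \(d\), and \emph{admissible} if also \(S\ge R\). The reduced problem is
\begin{equation}\label{e:P}
V_\gamma\coloneqq\sup\{S-\gamma R:(x,\rho)\text{ is admissible}\}.
\end{equation}

\begin{proposition}\label{p:red}
\leavevmode
\begin{enumerate}
\item[(a)] Let \(\delta_j\to0\), and for each \(j\) take an admissible mechanism under a \(\delta_j\)-flat prior. Along a subsequence, surplus and total rent converge to those of an admissible pair.
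\item[(b)] Let \((x,\rho)\) be incentive compatible, with \(x_1(y)=0\) whenever \(y_1\) is large enough, and let \(\varepsilon>0\). There is \(\delta>0\) such that, under every \(\delta\)-flat prior, some incentive compatible mechanism has award rule \(x\), bounded nonnegative rents, and total rent within \(\varepsilon\) of \(R\).
\end{enumerate}
\end{proposition}

Part (a) allows mechanisms that depend on the level of costs in any way, so the restriction to relative costs in \eqref{e:P} loses nothing in the limit. If \(V_1=0\), the buyer's best payoff tends to zero. \emph{We assume from now on that \(V_1>0\).}

\section{Buyer-optimal procurement mechanisms}\label{s:buyer}

This section takes \(\gamma=1\). We solve \eqref{e:P}, implement the solution, and then specialize to normal qualities.

\subsection{The buyer-optimal award rule}

Under independence, the virtual cost comes from the envelope formula. Here it is the derivative of the following object.

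\begin{definition}\label{d:price}
A \textbf{shadow price} with weight \(w\) is a function
\begin{equation}\label{e:Phi}
\Phi(z)=w+b_1z+b_2(z^2-s^2)+\sum_{k=1}^K\lambda_k\big(\ell_{d_k}(z)-1\big),
\end{equation}
with \(0\le K<\infty\), \(b_1,d_k\in\R\) and \(b_2,\lambda_k\ge0\), such that \(\E[\Phi(\xi_1)\mid y]\ge0\) for all \(y\). Seller \(i\)'s \textbf{score} is
\[
\sigma_i(y)\coloneqq\E\big[h(q_i)-\Phi'(\xi_i)\mid y\big].
\]
The rule \(x^\Phi\) selects the seller with the highest score if that score is positive, and selects nobody otherwise. Ties are broken uniformly. Let \(D(\Phi)\coloneqq\E\max_i\sigma_i^+\).
\end{definition}

To see where this comes from, let
\[
\mathcal Au\coloneqq b_1u'(0)+b_2u''(0)+\sum_k\lambda_k\big(u(d_k)-u(0)\big).
\]
If a pair is incentive compatible, then \(M\) is finite everywhere, so \(u\) is analytic and may be differentiated under the integral. Since \(u\) peaks at zero, \(\mathcal Au\le0\). Applied in the variable \(d\), the operator \(\mathcal A\) maps \(\ell_d(z)\) to \(\Phi(z)-w\) and maps \(d\,\ell_d(z)\) to \(\Phi'(z)\). Therefore
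\begin{equation}\label{e:weak}
S-wR=\E\sum_ix_i\sigma_i-n\langle\Phi,\rho\rangle+n\mathcal Au\ \le\ D(\Phi).
\end{equation}
So \(\Phi\) is the cost of a unit of rent net of its effect on incentives, and \(\Phi'\) is the incentive cost of an award. Our main result is that finitely many deviations always make this bound tight.

\begin{theorem}\label{t:main}
Problem \eqref{e:P} with \(\gamma=1\) has a solution, and
\[
V_1=\min\{D(\Phi):\Phi\text{ is a shadow price with weight }1\}.
\]
Let \(\Phi\) be a minimizer. The scores are almost surely distinct and nonzero. Every solution \((x,\rho)\) has \(x=x^\Phi\) almost everywhere, has \(\langle\Phi,\rho\rangle=0\), and satisfies \(u(d)=u(0)\) for only finitely many \(d\).
\end{theorem}

No ironing appears, however irregular \(v\) and \(G\) may be. A seller's score can increase with her cost over some range, and the buyer then follows the score.

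\subsection{Implementation: Relative-bid auctions}

\begin{definition}
In a \textbf{relative-bid auction}, sellers submit sealed bids, and a rule \(x^\Phi\) is applied to the differences between the bids and their average. The winner is paid her bid. Each seller may also receive a nonnegative bonus that depends on the bids.
\end{definition}

\begin{theorem}\label{t:impl}
Let \(\Phi\) be a minimizer in Theorem~\ref{t:main}.
\begin{enumerate}
\item[(a)] For every \(\varepsilon>0\) there is \(\delta>0\) such that the following holds under every \(\delta\)-flat prior. No admissible mechanism gives the buyer more than \(V_1+\varepsilon\). Some relative-bid auction with rule \(x^\Phi\) and bounded bonuses has a truthful equilibrium that gives her at least \(V_1-\varepsilon\).
\item[(b)] Suppose \(\delta_j\to0\), and admissible mechanisms with award rules \(x^j\) give the buyer payoffs tending to \(V_1\) under \(\delta_j\)-flat priors. Then \(\E\sum_i|x^j_i(c)-x_i^\Phi(y)|\to0\).
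\end{enumerate}
\end{theorem}

The condition \(\langle\Phi,\rho\rangle=0\) confines rents to the configurations of bids where they do the most for incentives. A dominant-strategy mechanism must spread rents more widely.

\begin{corollary}\label{c:ds}
There are \(\varepsilon,\delta>0\) such that, under every \(\delta\)-flat prior, every admissible dominant-strategy mechanism gives the buyer at most \(V_1-\varepsilon\).
\end{corollary}

This holds even when quality concerns are absent.

\subsection{Average-bid auctions}

For the rest of this section, qualities are normal. An \textbf{average-bid rule} scores each bid by a fixed function of that bid minus the average bid, and selects the highest positive score. Let \(\hat h(z)\coloneqq\E\,h(z+\bar\eta)\), so that \(H_i(y)=\hat h(y_i)\).

\begin{proposition}\label{p:normal}
Suppose qualities are normal.
\begin{enumerate}
\item[(a)] The optimal award rule is the average-bid rule with score \(\hat h(y_i)-\Phi'(y_i)\). All rent is paid at a single relative bid, which lies below the average.
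\item[(b)] A symmetric award rule with \(P(0)>0\) belongs to an incentive compatible pair with rent \(U\) per seller if and only if \(U>0\) and
\begin{equation}\label{e:rent}
dP(d)\le U\Big[1-\exp\Big(-\frac{dP(0)}U-\frac{s^2d^2}2\Big)\Big]\quad\text{for all }d\in\R.
\end{equation}
\end{enumerate}
\end{proposition}

Condition \eqref{e:rent} takes the place of both monotonicity and revenue equivalence. It says which rules can be implemented and what each one costs.

We now rule out bonuses. A \textbf{pay-as-bid auction} applies a symmetric rule \(x\) to relative bids, pays the winner her bid, and pays nothing else. A \textbf{markup equilibrium} is a number \(m\ge0\) such that it is optimal to bid \(c_i+m\) when the others do so and the shock is diffuse:
\begin{equation}\label{e:markup}
(m+d)P(d)\le mP(0)\quad\text{for all }d.
\end{equation}
This is incentive compatibility of \(x\) with the bonus \(mx_1\). Suppose trade has positive probability, and let \(Z\) be the winner's relative bid conditional on trade. By \eqref{e:shift}, \(P(d)=P(0)\,\E\,\ell_d(Z)\), so the first-order condition is
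\begin{equation}\label{e:foc}
m\,\E Z=-1.
\end{equation}
The markup is the reciprocal of the winner's expected discount from the average bid. The rule that selects the bid closest to the average has \(\E Z=0\), and so it has no markup equilibrium. Moving the target below the average restores competition. For \(m\ge0\), define
\[
D_n(m)\coloneqq\E\max_i\big(\hat h(y_i)-2m-m^2y_i\big)^+.
\]

\begin{theorem}\label{t:pab}
Suppose qualities are normal, \(h\) is strictly concave, \(h(q)/|q|\to-\infty\) as \(q\to-\infty\), and
\[
W\coloneqq\max_{z<0}\big\{h(z)-1/|z|\big\}>0.
\]
Then \(D_n\) has a minimizer \(m_n\), and no markup equilibrium of any pay-as-bid auction gives the buyer more than \(D_n(m_n)\). For all large \(n\), the pay-as-bid auction with the average-bid score
\begin{equation}\label{e:pabscore}
\hat h(y_i)-2m_n-m_n^2y_i
\end{equation}
has markup equilibrium \(m_n\) and attains this bound. The same holds for any \(n\ge3\) at which the set where the score is positive is a nonempty interval of length at most \(2s\). Finally, \(D_n(m_n)\to W\).
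\end{theorem}

\begin{example}
Let \(h(q)=A-B(q-t)^2\) with \(B>0\). Completing the square shows that \eqref{e:pabscore} is a constant minus \(B(y_i-\tau_n)^2\), where \(\tau_n=t-m_n^2/(2B)\). The contract goes to the bid closest to the average bid plus \(\tau_n\), and the tender is canceled if no bid is close enough. The proof of Theorem~\ref{t:pab} shows that \(\tau_n\) converges to the maximizer in the definition of \(W\). For large \(n\), the target therefore lies below the average. \hfill\(\lozenge\)
\end{example}

\begin{example}
Let \(v(q)=A-\exp(-B(q+1))\) with \(A,B>1\). The buyer likes quality, and very low quality is very harmful. Here \(h\le A+1\), so first-best surplus is at most \(A+1\). Also \(W\ge h(-1)-1=A-1\). For large \(A\), the auction of Theorem~\ref{t:pab} gives the buyer almost all of the first-best surplus once there are enough sellers.

Given \(A\), take \(B\) so large that \(h<0\) on \((-\infty,-2]\) and \(\int_{-\infty}^{-2}hf<-(A+1)\). Then \(\int_{-\infty}^zhf<0\) for every \(z\). In a dominant-strategy mechanism, \(x_i\) is decreasing in \(q_i\) given \(\theta\) and \(q_{-i}\), so it is a mixture of cutoff rules. Hence \(S\le0\) under every prior and for every \(n\). The same bound holds for Bayesian mechanisms when \(\theta\) is commonly known, because interim allocations must then be decreasing. No bid-restricted auction creates any surplus here, even one tailored to the true \(\theta\). \hfill\(\lozenge\)
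\end{example}

\section{The general problem}\label{s:general}

We return to general \(G\) and allow any \(\gamma\). With independent costs, the constraint \(S\ge R\) can force the designer to randomize the reserve price \citep{zhang}. With a diffuse shock it only raises the weight on rents.

\begin{theorem}\label{t:gen}
Let \(\gamma\in[0,1]\). Problem \eqref{e:P} has a solution. There is a shadow price \(\Phi\) with weight \(w\in[\gamma,1]\) such that every solution has the award rule \(x^\Phi\), which is almost surely deterministic. Either \(w=\gamma\), or the buyer's payoff is zero at every solution.

As \(\delta\to0\), the supremum of \(S-\gamma R\) over admissible mechanisms tends to \(V_\gamma\), uniformly over \(\delta\)-flat priors. The award rules of asymptotically optimal mechanisms converge to \(x^\Phi\) as in Theorem~\ref{t:impl}(b).
\end{theorem}

\section{Conclusion}\label{s:conc}

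When the level of costs is known, quality concerns call for price floors and lotteries. When it is highly uncertain, the optimal mechanism uses neither and compares each bid with the others. With normal qualities the right benchmark is the average bid.

The analysis has limits. The fully optimal mechanism may pay losers, and its bonuses become large and rare as the optimum is approached. The auction of Theorem~\ref{t:pab} avoids this, but is optimal only within its class. We have not ruled out other equilibria. Nor have we considered groups of sellers who coordinate to move the average, a practice documented by \citet{cd}. Designing a benchmark that resists such groups is a natural next question.

\appendix

\section{Preliminary results}

Let \(\alpha_i\coloneqq a_i-\bar a\). Then \(\xi_i=y_i-\alpha_i\) and \(q_i=y_i+\bar a+\bar\eta\), where \(\bar\eta\) is independent of \((a,y)\). Hence \(H_i(y)=\E[\hat h(y_i+\bar a)\mid y]\), where \(\hat h(z)=\E\,h(z+\bar\eta)\) is an entire function. Bayes' rule gives
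\begin{equation}\label{e:bayes}
\E[g(a,y)\mid y]=\frac{\int g(a,y)\exp(-|y-\alpha|^2/2)\,G^n(\dd a)}{\int\exp(-|y-\alpha|^2/2)\,G^n(\dd a)}.
\end{equation}
In particular, \(y\mapsto\mu_y\) is continuous. Every \(\mu\in\PP\) has support of diameter at most \(2L\). A convergent sequence in \(\PP\) therefore has uniformly bounded supports, and \(\mu\mapsto\int g\,\dd\mu\) is continuous on \(\PP\) for every continuous \(g\). The set \(\PP_B\) of those \(\mu\in\PP\) supported in \([-B,B]\) is compact.

We define \(\sigma_i\), \(x^\Phi\) and \(D(\Phi)\) as in Definition~\ref{d:price} for any entire function \(\Phi\) that is real and convex on \(\R\).

\begin{lemma}\label{l:score}
For such \(\Phi\), the score \(\sigma_i\) is bounded on each set \(\{|y_i|\le B\}\) and tends to \(-\infty\) uniformly as \(y_i\to+\infty\). The scores are almost surely distinct and nonzero.
\end{lemma}

\begin{proof}
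The first claim holds because \(\bar a\) and \(\alpha_i\) are bounded. If \(y_i\ge L\), then \(\xi_i\ge0\), so \(\sigma_i(y)\le\sup v+L/2-y_i-\Phi'(0)\). By \eqref{e:bayes}, each \(\sigma_i\) is real analytic on \(\Y\). Along \(y=(t,0,-t,0,\dots,0)\) with \(t\to\infty\), \(\sigma_1\) tends to \(-\infty\) while \(\sigma_2\) stays bounded. This step uses \(n\ge3\). Thus neither \(\sigma_1\) nor \(\sigma_1-\sigma_2\) vanishes identically, and their zero sets are null. Symmetry covers the other sellers.
\end{proof}

\begin{lemma}\label{l:compact}
Let \((x^j,\rho^j)\) be pairs such that \(M^j(0)\) is bounded and \(\limsup_j[u^j(d)-u^j(0)]\le0\) for every \(d\). Along a subsequence, \(x^j\to x\) weak* in \(L^\infty(p)\) and \(\rho^j\to\rho\) weakly, where \((x,\rho)\) is incentive compatible. Moreover \(S^j\to S\), \(R^j\to R\), and \(u^j\to u\) pointwise.
\end{lemma}

\begin{proof}
Symmetric award rules form a weak* compact set. Since \(H_1\) and \(\ell_d(\xi_1)\) are integrable, \(S^j\) and \(P^j(d)\) converge along with \(x^j\). Because \(0\le P^j\le1\), the hypothesis gives \(\limsup_jM^j(\pm k)<\infty\) for each \(k\). Thus \(\limsup_j\langle\exp(k|\cdot|),\rho^j\rangle<\infty\). A measure outside \(\PP_B\) is supported on \(\{|z|\ge B-2L\}\). It follows that \((\rho^j)\) is tight. Taking \(k>|d|\), it also follows that the contribution of \(\PP\setminus\PP_B\) to \(M^j(d)\) vanishes as \(B\to\infty\), uniformly in large \(j\). Prokhorov's theorem gives a weak limit \(\rho\), and \(M^j(d)\to M(d)\) for every \(d\).
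\end{proof}

Call \(u\), or its pair, \emph{strict} if \(u(0)-u(d)\ge\zeta\min\{d^2,1\}\) for some \(\zeta>0\) and all \(d\). We will use the following consequence of Taylor's theorem on \([-1,1]\).

\medskip\noindent\textbf{Stability.} \emph{Let \(u\) and \(u^j\) be \(C^2\), with \(u\) strict. Suppose \((u^j)'(0)=0\), \(u^j\to u\) in \(C^2[-1,1]\), and \(\limsup_j\sup_{|d|\ge1}u^j(d)<u(0)\). Then \(u^j\) is strict for large \(j\).}\medskip

Fix bonuses \(r^+\) and \(r^-\) that are multiples of the indicators of balls in \(\{y_1>L\}\) and \(\{y_1<-L\}\), scaled so that \(\E[r^\pm\xi_1]=\pm1\). The corresponding functions \(M^\pm\) are smooth and bounded, and \((M^\pm)'(0)=\pm1\). If \((u^j)'(0)\to0\), we can make this derivative exactly zero by adding a vanishing multiple of \(r^+\) or \(r^-\). We call this \emph{correcting the slope}.

Call a pair \emph{regular} if, for some \(B\), \(x_1=0\) on \(\{|y_1|>B\}\) and \(\rho\) is concentrated on \(\PP_B\). Regular pairs form a convex set, and each has \(u(d)\to0\) as \(|d|\to\infty\).

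\begin{lemma}\label{l:approx}
Let \((x,\rho)\) be incentive compatible and let \(\varepsilon>0\).
\begin{enumerate}
\item[(a)] There is a bounded, compactly supported bonus \(r\) such that \((x,r)\) is strict and has total rent within \(\varepsilon\) of \(R\).
\item[(b)] There is a strict regular pair whose surplus and total rent are within \(\varepsilon\) of \(S\) and \(R\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bonus \(p\) has
\[
M(0)-M(d)=\tfrac12\int\big(p(y+de)-p(y)\big)^2\dd y.
\]
This is positive for \(d\ne0\), is asymptotic to a positive multiple of \(d^2\) at zero, and tends to \(\int p^2\) at infinity. Adding a small multiple of this bonus therefore makes the pair strict.

Next restrict the rent schedule to \(\PP_j\). This lowers \(u\) pointwise. Since all exponential moments are finite, the resulting functions converge to \(u\) in \(C^2\) on compact sets. After correcting the slope, stability gives a strict pair whose schedule is concentrated on some \(\PP_B\).

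This schedule is a weak limit of finite combinations of point masses at posteriors \(\mu_y\), all lying in one set \(\PP_{B'}\). Spreading each mass over a small ball around \(y\) gives bounded, compactly supported bonuses. The supports of the posteriors stay uniformly bounded, so the functions \(M^j\) converge to \(M\) uniformly on \(\R\) and in \(C^2\) on compact sets. Correct the slope and apply stability again.

(b) Start from the pair in (a), and replace \(x_i\) by \(x_i\mathbf 1\{|y_i|\le j\}\). Then \(S^j\to S\), and \(u^j\to u\) in \(C^2\) on compact sets. For \(d>0\) we have \(u^j(d)\le u(d)\). For \(d<0\) we have \(u^j(d)\le M(d)\), which tends to zero as \(d\to-\infty\). Correct the slope and apply stability.
\end{proof}

\section{Proof of Proposition~\ref{p:red}}\label{a:red}

\paragraph{Part (a).} Randomly relabeling the sellers preserves admissibility, \(S\) and \(R\), so we may take the mechanisms to be symmetric. For the \(j\)th mechanism, let \(x^j(y)\coloneqq\E[x(c)\mid y]\), and let \(\rho^j\) be induced by the bonus \(r^j(y)\coloneqq\E[r_1(c)\mid y]\). The pair has the same total rent as the mechanism, which is at most \(n\E|h(q_1)|\).

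The joint density of \((y,\bar c)\) at \((y,t)\) is \(J(y,t)=p(y)\,\E[\pi(t-\bar q)\mid y]\). Put \(K_\delta\coloneqq\E\exp(\delta(L+|\bar\eta|))\), which tends to one as \(\delta\to0\). Flatness and Jensen's inequality give
\begin{equation}\label{e:J}
K_\delta^{-1}\le\frac{J(y,t)}{p(y)\pi(t)}\le K_\delta .
\end{equation}
Adding \(d\) to \(c_1\) moves \((y,t)\) to \((y+de,t+d/n)\). For fixed \(d\), \eqref{e:J} shows that
\[
\frac{J(y-de,t-d/n)}{J(y,t)}=(1+o(1))\frac{p(y-de)}{p(y)}
\]
uniformly in \((y,t)\). Averaging \eqref{e:bic} over \(c_1\) thus yields
\[
(1+o(1))M^j(d)+(1+o(1))\,dP^j(d)\le M^j(0).
\]
Hence Lemma~\ref{l:compact} applies.

It remains to compare surpluses. Given \(y\), conditioning also on \(\bar c=t\) reweights the law of \(q\) by \(\pi(t-\bar q)/\E[\pi(t-\bar q)\mid y]\). This factor differs from one by at most \(K_\delta\exp(\delta|\bar q|)-1\). The surpluses of the mechanism and of the pair therefore differ by at most
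\[
n\,\E\big[|h(q_1)|\big(K_{\delta_j}\exp(\delta_j|\bar q|)-1\big)\big],
\]
which tends to zero. The limit pair has the limiting surplus and rent, so it satisfies \(S\ge R\).

\paragraph{Part (b).} Take the bonus \(r\) from Lemma~\ref{l:approx}(a). By stability, we may add a small multiple of \(r^++r^-\) and keep the pair strict. So assume \(r\ge\zeta(r^++r^-)\) with \(\zeta>0\), and let \(u\) belong to \((x,r)\).

For bounded \(g\ge0\) on \(\Y\), let \(\tilde g(z)\) be the expectation of \(g\) at the relative costs of \((z,q_2,\dots,q_n)\). If seller 1 has cost \(b-d\) and reports \(b\), her expectation of \(g\) is
\[
N_g(d;b)=\frac{\int\tilde g(z)f(z-d)\,\omega(z)\,\dd z}{\int f(z-d)\,\omega(z)\,\dd z},\qquad\omega(z)\coloneqq\frac{\pi(b-z)}{\pi(b)}.
\]
We have \(|\omega(z)-1|\le\exp(\delta|z|)-1\), and \(f,f',f''\) have Gaussian tails. As \(\delta\to0\), it follows that \(N_g(d;b)\to\E\,g(y+de)\) in \(C^2\) on compact sets of \(d\), uniformly in \(b\) and \(\pi\).

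For large \(|d|\), substitute \(z=q+d\) and divide both integrals by \(\omega(d)\). For \(\delta\le1\), this gives
\[
N_g(d;b)\le C\int\tilde g(q+d)f(q)\exp(|q|)\,\dd q,
\]
with \(C\) independent of \(b\) and \(\pi\). For \(g\in\{r,r^+,r^-\}\), the function \(\tilde g\) has Gaussian decay in both directions. For \(g=x_1\), it has Gaussian decay at \(+\infty\). Hence \(N_r\), \(N_{r^\pm}\) and the positive part of \(dN_{x_1}\) tend to zero as \(|d|\to\infty\), uniformly in \(b\) and \(\pi\).

Give seller 1, when she reports \(b\), the rent \(r(y)+A^+(b)r^+(y)+A^-(b)r^-(y)\). If her cost is \(b-d\), this report earns
\[
u(d;b)=N_r+dN_{x_1}+A^+(b)N_{r^+}+A^-(b)N_{r^-}.
\]
Choose \(A^\pm(b)\) to solve \(u(0;b)=u(0)\) and \(\partial_du(0;b)=0\). The matrix of this linear system converges uniformly to the invertible matrix with rows \((M^+(0),M^-(0))\) and \((1,-1)\). Its right side converges uniformly to zero. Thus \(A^\pm\) are continuous and tend to zero uniformly, and for small \(\delta\) the rents are bounded and nonnegative.

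All of these estimates are uniform, so stability gives \(u(d;b)\le u(0)\) for all \(b\) and \(d\) once \(\delta\) is small. Every type earns exactly \(u(0)\) from the truth and at most \(u(0)\) from any other report. Treat the other sellers in the same way, with coordinates permuted. Total rent is \(nu(0)\). \qed

\section{Proofs for Sections~\ref{s:buyer} and~\ref{s:general}}

\subsection{Finitely many binding deviations}

\begin{lemma}\label{l:finite}
Let \(\Phi\) be entire, convex on \(\R\) and nonconstant, with \(\int\Phi\,\dd\mu\ge0\) for all \(\mu\in\PP\). Suppose \((x^\Phi,\rho)\) is incentive compatible, \(\rho\ne0\), and \(\langle\Phi,\rho\rangle=0\). Then \(u(d)=u(0)\) for only finitely many \(d\).
\end{lemma}

\begin{proof}
Some \(\mu\in\PP\) has \(\int\Phi\,\dd\mu=0\). Suppose \(\Phi(z)\) does not tend to \(+\infty\) as \(z\to+\infty\). By convexity \(\Phi\) is decreasing, and by analyticity it is strictly decreasing. For large \(y_1\), the support of \(\mu_y\) lies to the right of that of \(\mu\). Then \(\int\Phi\,\dd\mu_y<0\), a contradiction. The same argument applies at \(-\infty\).

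Thus \(\Phi\) is positive outside a bounded interval, and \(\rho\) is concentrated on some \(\PP_B\). So \(M(d)\to0\) as \(|d|\to\infty\). By Lemma~\ref{l:score}, \(\xi_1\) is bounded above on \(\{x_1^\Phi>0\}\), so \(dP(d)\to0\) as \(d\to+\infty\). For \(d<0\) we have \(dP(d)\le0\). Hence \(\limsup_{|d|\to\infty}u(d)\le0<u(0)\). The zeros of the analytic function \(u-u(0)\) lie in a bounded set, so there are finitely many.
\end{proof}

\begin{lemma}\label{l:dual}
For each \(\gamma\in[0,1]\), problem \eqref{e:P} has a solution. There are \(\kappa\ge0\) and a shadow price \(\Phi\) with weight \(w=(\gamma+\kappa)/(1+\kappa)\) such that \(V_\gamma=(1+\kappa)D(\Phi)\).
\end{lemma}

\begin{proof}
\emph{Step 1: regular pairs suffice.} Since \(V_1>0\), some incentive compatible pair has \(S>R\). Mixing any admissible pair with a small amount of it makes \(S>R\). By Lemma~\ref{l:approx}(b), \(V_\gamma\) is therefore the supremum of \(S-\gamma R\) over strict regular pairs with \(S>R\). It is finite and at least \(V_1\).

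\emph{Step 2: multipliers.} For a \(C^2\) function \(g\) that vanishes at \(\pm\infty\), define
\[
Tg(d)\coloneqq\frac{1+d^2}{d^2}\big(g(0)-g(d)\big)+\frac{g'(0)}d.
\]
This extends continuously to the compact set \([-\infty,\infty]\), with \(Tg(0)=-g''(0)/2\) and \(Tg(\pm\infty)=g(0)\). A regular pair is incentive compatible exactly when \(u'(0)=0\) and \(Tu\ge0\). If it is strict, then \(Tu\) is bounded away from zero.

We use the Lagrange multiplier theorem of \citet[Section~8.3, Theorem~1]{lue}. Consider a concave program on a convex set, with finite value and an inequality constraint in an ordered normed space. If some point maps into the interior of the positive cone, there is a positive continuous multiplier for which the supremum of the Lagrangian equals the value.

Apply this to the regular pairs with \(u'(0)=0\), with the constraint \((Tu,S-R)\ge0\) in \(C[-\infty,\infty]\times\R\). Step 1 supplies the interior point. Let \(\kappa\) be the multiplier on \(S-R\), and divide the Lagrangian by \(1+\kappa\). We obtain a finite measure \(\Lambda\ge0\) on \([-\infty,\infty]\) such that
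\[
\mathcal L\coloneqq S-wR+n\int Tu\,\dd\Lambda
\]
has supremum \(V_\gamma/(1+\kappa)\) over regular pairs with \(u'(0)=0\).

Multiples of \(r^\pm\) show that \(u'(0)\) takes every real value on regular pairs. The concave function \(t\mapsto\sup\{\mathcal L:u'(0)=t\}\) is finite at zero and nowhere \(-\infty\), so it has a supergradient \(nb\) at zero. Hence
\begin{equation}\label{e:lag}
\mathcal L-nb\,u'(0)\le V_\gamma/(1+\kappa)\quad\text{for all regular pairs.}
\end{equation}

\emph{Step 3: the function \(\Phi\).} With \(T\) acting in the variable \(d\), set
\[
\Phi(z)\coloneqq w+bz-\int T[\ell_d(z)]\,\dd\Lambda .
\]
The integrand is entire in \(z\). It is bounded uniformly in \(d\) when \(z\) ranges over a compact subset of \(\mathbb C\). Thus \(\Phi\) is entire and can be differentiated under the integral:
\[
\Phi'(z)=b-\int T[d\,\ell_d(z)]\,\dd\Lambda,\qquad
\Phi''(z)=\int_\R(1+d^2)\,\ell_d(z)\,\dd\Lambda(d)\ge0 .
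\]
A regular pair involves only a bounded range of \(z\). By Fubini's theorem, \eqref{e:lag} becomes
\begin{equation}\label{e:lag2}
\mathcal L-nb\,u'(0)=\E\sum_ix_i\sigma_i-n\langle\Phi,\rho\rangle\le V_\gamma/(1+\kappa).
\end{equation}
Taking \(x=0\) and \(\rho\) a large point mass shows that \(\int\Phi\,\dd\mu\ge0\) on \(\PP\). Taking \(\rho=0\) and \(x_i=x_i^\Phi\mathbf 1\{|y_i|\le j\}\), and letting \(j\to\infty\), shows that \(D(\Phi)\le V_\gamma/(1+\kappa)\).

\emph{Step 4: complementary slackness.} Let \((x^j,\rho^j)\) be regular admissible pairs with \(S^j-\gamma R^j\to V_\gamma\). By \(S^j\ge R^j\) and the equality in \eqref{e:lag2},
\[
\frac{S^j-\gamma R^j}{1+\kappa}\le S^j-wR^j=\E\sum_ix^j_i\sigma_i-n\langle\Phi,\rho^j\rangle-n\int Tu^j\,\dd\Lambda\le D(\Phi).
\]
With Step 3, this gives \(V_\gamma=(1+\kappa)D(\Phi)\) and
\[
\E\sum_ix_i^j\sigma_i\to D(\Phi),\qquad\langle\Phi,\rho^j\rangle\to0,\qquad\int Tu^j\,\dd\Lambda\to0.
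\]
The numbers \(0,\sigma_1,\dots,\sigma_n\) are almost surely distinct, so the first limit implies \(x^j\to x^\Phi\) in probability. By Lemma~\ref{l:compact}, a subsequence converges to a pair \((x^\Phi,\rho)\) that solves \eqref{e:P}.

We have \(\rho\ne0\). Otherwise \(u(1)\le u(0)\) would give \(P(1)=0\), hence no trade and \(V_\gamma=0\). Since \(\mu\mapsto\int\Phi\,\dd\mu\) is continuous and nonnegative, the second limit gives \(\langle\Phi,\rho\rangle=0\). Next, \(Tu^j(\pm\infty)\to u(0)>0\), and \(Tu^j(d)\to(1+d^{-2})(u(0)-u(d))\) for real \(d\ne0\). By Fatou's lemma and the third limit, \(\Lambda\) is concentrated on \(\{d\in\R:u(d)=u(0)\}\).

\emph{Step 5: finite support.} If \(\Phi\) is constant, then \(\Phi''=0\), so \(\Lambda=0\). Otherwise Lemma~\ref{l:finite} shows that \(\Lambda\) has finite support. An atom at zero contributes a positive multiple of \(z^2-s^2\) to \(\Phi\). An atom at \(d\ne0\) contributes a positive multiple of \(\ell_d(z)-1\) and a multiple of \(z\). So \(\Phi\) has the form \eqref{e:Phi}.
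\end{proof}

\subsection{Proofs of Theorems~\ref{t:main}, \ref{t:impl} and~\ref{t:gen}}

Take \(\kappa\) and \(\Phi\) from Lemma~\ref{l:dual}. By \eqref{e:weak}, every admissible pair satisfies
\[
S-\gamma R\le S-\gamma R+\kappa(S-R)=(1+\kappa)(S-wR)\le(1+\kappa)D(\Phi)=V_\gamma .
\]
At a solution, both inequalities are equalities. Thus \(\kappa(S-R)=0\) and \(\langle\Phi,\rho\rangle=0\), and Lemma~\ref{l:score} gives \(x=x^\Phi\) almost everywhere. This proves the first paragraph of Theorem~\ref{t:gen}.

If \(\gamma=1\), then \(w=1\), and \(\kappa=0\) because \(V_1>0\). So \(V_1=D(\Phi)\), and by \eqref{e:weak} this is the minimum over shadow prices with weight one. The equality conditions in \eqref{e:weak} apply to any minimizer. A minimizer cannot be constant, since the constant would be one and \(\rho\ne0\). Lemma~\ref{l:finite} then completes the proof of Theorem~\ref{t:main}.

By Proposition~\ref{p:red}(a), along any sequence of \(\delta_j\)-flat priors with \(\delta_j\to0\), the limit superior of the designer's value is at most \(V_\gamma\). For the reverse bound, apply Proposition~\ref{p:red}(b) to the pairs in Step 1 above. The resulting mechanisms have the same surplus as the pairs, because their award rules depend only on \(y\). They are admissible for small \(\varepsilon\). When \(\gamma=1\), Lemma~\ref{l:score} lets us apply Proposition~\ref{p:red}(b) to the solution itself. This proves the convergence of values and Theorem~\ref{t:impl}(a).

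Finally, take asymptotically optimal mechanisms and form the pairs of Appendix~\ref{a:red}. Every limit pair solves \eqref{e:P}, so the averaged award rules converge weak* to \(x^\Phi\). As \(x_i^\Phi\in\{0,1\}\) almost surely,
\[
\E\sum_i|x_i(c)-x_i^\Phi(y)|=\E\sum_i\big[x_i^\Phi(y)+x_i(c)\big(1-2x_i^\Phi(y)\big)\big].
\]
The right side is unchanged by relabeling the sellers and by conditioning on \(y\). It is weak* continuous and vanishes at \(x^\Phi\), so it tends to zero. \qed

\subsection{Proof of Corollary~\ref{c:ds}}

If the claim fails, there is an asymptotically optimal sequence of dominant-strategy mechanisms, which we may take to be symmetric. Dominance and limited liability imply \(r_1(c)\ge x_1(c_1+1,c_{-1})\). By \eqref{e:J}, the associated pairs satisfy \(r^j(y)\ge(1-o(1))x_1^j(y+e)\), uniformly in \(y\).

Let \(\Psi(\mu)\coloneqq\min\{1,\int\Phi\,\dd\mu\}\), a bounded continuous function on \(\PP\). Passing to a limit pair gives
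\[
\langle\Phi,\rho\rangle\ge\int\Psi\,\dd\rho\ge\E\big[x_1^\Phi(y+e)\,\Psi(\mu_y)\big].
\]
The function \(y\mapsto\int\Phi\,\dd\mu_y\) is analytic and nonnegative with mean one, so it is positive almost everywhere. Also \(x_1^\Phi>0\) on a set of positive measure. Hence \(\langle\Phi,\rho\rangle>0\), contradicting Theorem~\ref{t:main}. \qed

\subsection{Proof of Proposition~\ref{p:normal}}

With normal qualities \(\xi=y\), and we identify \(\rho\) with a measure on \(\R\). Let \(U\) be its mass. The condition \(u'(0)=0\) reads \(\int z\,\rho(\dd z)=-P(0)\).

(a) The form of the score is immediate. The function \(\Phi\) is nonnegative, convex, analytic and nonconstant, so it has at most one zero. Thus \(\rho\) is a point mass, located at \(-P(0)/U<0\).

(b) If the pair is incentive compatible, the condition above forces \(U>0\). Jensen's inequality gives \(M(d)\ge U\ell_d(-P(0)/U)\), and \eqref{e:rent} follows. Conversely, \eqref{e:rent} is exactly incentive compatibility for the schedule with mass \(U\) at \(-P(0)/U\). \qed

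\subsection{Proof of Theorem~\ref{t:pab}}

\emph{Upper bound.} Let \(k\) be a markup equilibrium of a rule \(x\). If \(P(0)=0\), the buyer's payoff is zero. Otherwise \eqref{e:foc} gives \(k>0\) and \(\E[x_1y_1]=-P(0)/k\). For every \(m\ge0\),
\[
\E\sum_ix_i(2m+m^2y_i)=nP(0)(2m-m^2/k)\le nkP(0)=R,
\]
with equality if \(m=k\). Hence \(S-R\le D_n(m)\).

\emph{The minimizer.} The function \(D_n\) is continuous. By Jensen's inequality \(\hat h\le h\), so \(D_n(0)\le\max h\). Considering only seller 1 on \(\{y_1<0\}\) gives
\[
D_n(m)\ge-\E|h(q_1)|-m+m^2s/\sqrt{2\pi}.
\]
So minimizers exist and are bounded uniformly in \(n\).

For each \(m\), the score is strictly concave in \(y_i\). Since \((y_1,y_2)\) has a density, the scores are almost surely distinct and nonzero. Dominated convergence then gives \(D_n'(m)=-2n(P(0)+m\,\E[x_1y_1])\), where \(x\) is the rule for \(m\). Suppose the rule for \(m_n\) trades with positive probability. Then \(m_n\ne0\), since otherwise the right derivative at the minimizer would be negative. Thus \(D_n'(m_n)=0\), and the winner's relative bid \(Z_n\) satisfies \(\E Z_n=-1/m_n\).

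\emph{Global incentives.} Suppose in addition that
\begin{equation}\label{e:subg}
\E\exp\big(d(Z_n-\E Z_n)\big)\le\exp(s^2d^2/2)\quad\text{for all }d.
\end{equation}
Then \(P(d)=P(0)\,\E\,\ell_d(Z_n)\le P(0)\exp(-d/m_n)\). Since \(1+d/m_n\le\exp(d/m_n)\), condition \eqref{e:markup} holds for \(d\ge-m_n\). It is trivial for \(d<-m_n\). So \(m_n\) is a markup equilibrium, and the upper bound holds with equality.

Hoeffding's lemma states that a centered variable \(X\) confined to an interval of length \(l\) has \(\E\exp(dX)\le\exp(d^2l^2/8)\). This gives \eqref{e:subg} when the score is positive exactly on a nonempty interval of length at most \(2s\).

\emph{Large \(n\).} We have \(\hat h\le h\le\sup v-q\), \(h\) falls superlinearly at \(-\infty\), and \(m_n\) is bounded. So the score is negative outside an interval \([-B,B]\) that does not depend on \(n\). Take any subsequence along which \(m_n\) converges, say to \(m\). The scores converge locally uniformly to \(h(z)-2m-m^2z\), which has a unique maximizer \(z^*\). Its maximum is at least \(W>0\), because \(2m+m^2z\le1/|z|\) for \(z<0\).

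With probability tending to one, any given open interval contains some \(y_i\). So the probability of trade tends to one, \(Z_n\to z^*\) in probability, and \(D_n(m_n)\) tends to \(h(z^*)-2m-m^2z^*\). Since \(|Z_n|\le B\) and \(m_n\E Z_n=-1\), we get \(mz^*=-1\). The limit is therefore \(h(z^*)-1/|z^*|\le W\), and so it equals \(W\). The subsequence was arbitrary. Hence, along the whole sequence, \(D_n(m_n)\to W\), the probability of trade tends to one, and \(\operatorname{Var}Z_n\to0\).

It remains to verify \eqref{e:subg} for large \(n\). Recall that \(s^2\ge2/3\) and \(|Z_n-\E Z_n|\le2B\). For \(|d|\ge6B\), the left side is at most \(\exp(2B|d|)\le\exp(s^2d^2/2)\). For \(|d|\le6B\), Taylor's theorem bounds it by \(1+\frac12d^2\exp(12B^2)\operatorname{Var}Z_n\). This is at most \(\exp(s^2d^2/2)\) once \(n\) is large. \qed

\section{An extension to interdependent costs}

Suppose \(c_i\) is only an estimate, and seller \(i\)'s true cost is \((1-\beta)c_i+\beta\bar c\) with \(\beta\in[0,1)\). Sellers then face a winner's curse. Define rents net of this cost. Overstating \(c_i\) by \(d\) raises the seller's margin on an award by \((1-\beta s^2)d\), and the surplus from hiring her is \(h(q_i)+\beta y_i\). Dividing rents and surplus by \(1-\beta s^2\) gives problem \eqref{e:P} with \(H_i\) replaced by
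\[
\frac{H_i(y)+\beta y_i}{1-\beta s^2}.
\]
This function is integrable and analytic, is bounded where \(y_i\) is bounded, and tends to \(-\infty\) uniformly as \(y_i\to+\infty\). Lemmas~\ref{l:score}--\ref{l:dual} use no other property of \(H_i\). The added term depends only on \(y\), so the surplus comparison in Appendix~\ref{a:red} is unaffected. Theorems~\ref{t:main}, \ref{t:impl} and~\ref{t:gen} therefore hold with this replacement in the score, again assuming that the buyer's optimal value is positive.

\end{document}
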